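\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{rek}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cov}{{\rm Cov}}
\newcommand{\var}{{\rm Var}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\hS}{\widehat{\boldsymbol{\Sigma}}}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Sharp Rates and a Dimension Threshold for Estimating the Covariance Matrix of Dependent Noise in High-frequency Data}
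\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the covariance matrix of $p$-dimensional measurement errors that contaminate an asynchronously observed semimartingale. Each pair of components has at least $n_*$ common observation times, and the $\alpha$-mixing coefficients of the errors decay like $\exp\{-C(g/L_n)^\varphi\}$ in the lag $g$. We show that the sample size needed for maximum element-wise error $\varepsilon$ is, up to constant factors, $L_n\{\varepsilon^{-2}\log p+\Lambda\}$. Here $\Lambda$ is $(\log p)^{1/\varphi}$ for $\varphi<1$, $\log p\,\log\log p$ for $\varphi=1$, and $\log p$ for $\varphi>1$. Thus the minimax rate is $(L_nn_*^{-1}\log p)^{1/2}$ above a threshold in $n_*$, and consistent estimation is impossible below it. This closes the gap between the upper and lower bounds of Chang, Hu, Liu and Tang, and extends them to all dimensions. The rate is attained by a median of localized estimators, with slightly more than four moments and no condition on the spacing of the observations. We also obtain matching bounds for sparse matrices in the spectral norm, and adapt to an unknown $L_n$. The lower bound for $\varphi=1$ rests on a construction of bounded, geometrically $\rho$-mixing sequences with large deviation probability $\exp(-CN/\log N)$.
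\end{abstract}

\section{Introduction}

Prices recorded tick by tick, like other densely sampled processes, are observed with serially dependent errors. In fixed dimension, the moments of these errors can be recovered from local differences of the data; see \cite{JLZ} and \cite{LL}. \cite{CHLT} took up the high-dimensional problem of estimating the $p\times p$ covariance matrix of the noise from asynchronous observations.

In their model, $n_*$ counts the observation times shared by a pair of components. The noise is $\alpha$-mixing with a length scale $L_n$, which may diverge, and a decay exponent $\varphi$. Their main theorem bounds the maximum element-wise risk of an estimator built from lag-$K$ differences by $(Kn_*^{-1}\log p)^{1/2}$. Their lower bound is $(n_*^{-1}\log p)^{1/2}$. The lag $K$ must exceed $L_n$, and must do so by a logarithmic factor when $\varphi<\infty$. Hence the two bounds agree only for finitely dependent noise with bounded $L_n$. Their conditions also force $(\log p)^{3+1/\varphi}=o(n_*/L_n)$. This leaves open both the minimax rate and the range of dimensions in which estimation is possible.

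Related work concerns data without a latent signal. For independent samples, \cite{BL} introduced the sparsity class used below, \cite{CZ} found the minimax rate in the spectral norm, and \cite{ABFL} combined thresholding with robust pilot estimators. For strongly mixing series, \cite{WT} obtained nearly minimax estimators of autocovariance matrices by truncation. The median of block means goes back to \cite{NY}. It was studied under $\beta$- and $\phi$-mixing by \cite{LO}, and under $\alpha$-mixing by \cite{LT}, whose failure probability at a fixed tolerance is $\exp(-c\sqrt n)$ in the geometric case. Bernstein inequalities for $\alpha$-mixing sequences are due to \cite{MPR09,MPR11}, and carry logarithmic corrections in the geometric case. We are not aware of a result that determines the largest admissible dimension under $\alpha$-mixing.

This paper answers both questions up to constant factors. First, we show that the minimax rate is $(L_nn_*^{-1}\log p)^{1/2}$. The factor $L_n$ is necessary, and the extra logarithm is not. Second, this rate holds as long as $\log p$ is at most a small multiple of
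\[
(n_*/L_n)^{\varphi}\quad(\varphi<1),\qquad \frac{n_*/L_n}{\log(n_*/L_n)}\quad(\varphi=1),\qquad n_*/L_n\quad(\varphi>1).
\]
Once $\log p$ exceeds a large multiple of the same quantity, no estimator is consistent. For $\varphi\le1$ the transition is abrupt: the risk goes from a vanishing order to a constant one while $n_*$ changes by a constant factor. Third, the upper bounds hold in a larger model, with heavy-tailed noise, jumps and arbitrary spacing. The lower bounds already hold for light-tailed, strictly stationary noise observed without any signal.

Section \ref{s2} describes the model and the estimators, and Section \ref{s3} states their properties. Section \ref{s4} treats an unknown $L_n$. Section \ref{s5} is a discussion, and Section \ref{s6} contains the proofs.

\section{Methodology}\label{s2}

\subsection{Model and data}

Write $[k]=\{1,\ldots,k\}$, and let $I(\cdot)$ be the indicator function. For a matrix, $|\cdot|_\infty$ is the largest absolute entry, $\|\cdot\|_\infty$ is the largest absolute row sum, and $\|\cdot\|_2$ is the spectral norm. A universal constant depends only on the constants in the assumptions and on $q,\beta,\epsilon,\kappa$ where these appear. It never depends on $p\ge2$, $n_*$, $L_n$, $c_p$ or the grids. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. All bounds are non-asymptotic.

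The $i$th component of
\[
\bY_{t_k}=\bX_{t_k}+\bU_{t_k}
\]
is observed on a deterministic grid $\mathcal G_i\subset[0,T]$. The merged grid is $t_1<\cdots<t_n$, and $n_*=\min_{i,j\in[p]}|\mathcal G_i\cap\mathcal G_j|$. The noise is centered and independent of $\bX$. It satisfies $\cov(\bU_{t_k})=\bSigma_u=(\sigma_{u,i,j})_{p\times p}$ for every $k$. Let $\alpha_n(g)$ be the supremum of $|\P(E\cap E')-\P(E)\P(E')|$ over $s$, $E\in\sigma(\bU_{t_k}:k\le s)$ and $E'\in\sigma(\bU_{t_k}:k\ge s+g)$.

\begin{as}\label{a1}
For constants $C_1>1$, $C_2>0$ and $\varphi\in(0,\infty]$, and a number $L_n\ge1$, we have $\alpha_n(g)\le C_1\exp\{-C_2(g/L_n)^\varphi\}$ for all $g\ge1$. For $\varphi=\infty$ this means that $\alpha_n(g)=0$ for $g>L_n$.
\end{as}

\begin{as}\label{a2}
For constants $\nu>4$ and $M>0$, we have $\E|U_{i,t_k}|^\nu\le M^{\nu/2}$ for all $i$ and $k$.
\end{as}

\begin{as}\label{a3}
Each $X_{i,t}=X_{i,0}+A_{i,t}+W_{i,t}$, where $A_i$ has finite variation and $W_i$ is a locally square-integrable martingale. Let $V_i$ be the total variation of $A_i$ on $[0,T]$ plus the predictable variation $\langle W_i\rangle_T$. For constants $C_3>1$ and $C_4>0$, we have $\P(V_i>u)\le C_3\exp(-C_4u)$ for all $i$ and $u>0$.
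\end{as}

Assumption \ref{a1} is that of \cite{CHLT}. They allow $L_n<1$, but their lag satisfies $K\ge1$, so nothing is lost by raising $L_n$ to $1$. Assumption \ref{a2} weakens their sub-Gaussian condition. For their diffusion ${\rm d}X_{i,t}=\mu_{i,t}\,{\rm d}t+\sigma_{i,t}\,{\rm d}B_{i,t}$, we have $V_i\le T+\int_0^T(\mu_{i,t}^2+\sigma_{i,t}^2)\,{\rm d}t$. Their Assumption 4 then implies Assumption \ref{a3}, by the inequalities of Jensen and Cauchy--Schwarz. Assumption \ref{a3} also admits compound Poisson jumps with bounded intensity and bounded second moments. We need neither their spacing condition (Assumption 2) nor their bound on the supremum of the volatility (Assumption 5).

\subsection{Covariance matrix estimation of $\bU_{t_k}$}

Put
\[
\ell=\lceil\log p\rceil,\qquad m=240\ell,\qquad b=\lfloor n_*/m\rfloor .
\]
For a pair $(i,j)$, let $s_1<\cdots<s_{mb}$ be the first $mb$ points of $\mathcal G_i\cap\mathcal G_j$. Divide them into $m$ consecutive blocks of length $b$. For a lag $1\le K\le b/2$, write $\nabla Y_{i,k}=Y_{i,s_{k+K}}-Y_{i,s_k}$ and
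\[
\hat\sigma^{(a)}_{i,j}(K)=\frac1{2(b-K)}\sum_{k=(a-1)b+1}^{ab-K}\nabla Y_{i,k}\,\nabla Y_{j,k},\qquad a\in[m].
\]
This is the localized estimator of \cite{CHLT}, computed on one block. Let $\hat\sigma_{u,i,j}(K)$ be the lower median of these $m$ numbers, projected onto $[-M,M]$. Let $\hS_u(K)$ be the resulting symmetric matrix. Our estimator is
\[
\hS_u=(\hat\sigma_{u,i,j})_{p\times p}=\hS_u\big(\lceil(L_nb)^{1/2}\rceil\big).
\]
The lag is much longer than $L_n$. This removes the bias due to serial dependence and, as the proof shows, does not inflate the variance.

For the spectral norm, fix $q\in[0,1)$ and let $c_p\ge2$. With the convention $0^0=0$, consider the class
\[
\mathcal H(q,c_p,M)=\Big\{\bSigma_u:\ \sigma_{u,i,i}\le M\ \text{and}\ \sum_{j=1}^p|\sigma_{u,i,j}|^q\le c_p\ \text{for all }i\Big\}.
\]
For a constant $\beta>0$, define
\[
\hS_u^{\rm thre}=\big\{\hat\sigma_{u,i,j}I(|\hat\sigma_{u,i,j}|\ge\beta\delta_n)\big\}_{p\times p},\qquad \delta_n=(L_nn_*^{-1}\log p)^{1/2}.
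\]

\section{Theoretical analysis}\label{s3}

Let $\mathcal P_1$ be the class of all grids and laws that satisfy Assumptions \ref{a1}--\ref{a3} with the given $(p,n_*,L_n)$. Let $\mathcal P_2$ be its subclass with $\bSigma_u\in\mathcal H(q,c_p,M)$. Define
\[
\Lambda_\varphi(x)=\begin{cases}x^{1/\varphi},&0<\varphi<1,\\ x\log(e+x),&\varphi=1,\\ x,&1<\varphi\le\infty.\end{cases}
\]

\begin{theorem}\label{t1}
There is a universal constant $C_*$ such that, if
\begin{equation}\label{cond}
n_*\ge C_*L_n\Lambda_\varphi(\log p),
\end{equation}
then $\sup_{\mathcal P_1}\E(|\hS_u-\bSigma_u|_\infty^2)\lesssim L_nn_*^{-1}\log p$.
\end{theorem}

\begin{rek}
Take geometric mixing with bounded $L_n$. Theorem 1 and Remark 2(iii) of \cite{CHLT} give the rate $(n_*^{-1}\log p)^{1/2}(\log n_*)^{1/2+\epsilon}$, for $\log p$ up to about $n_*^{1/5}$. Theorem \ref{t1} gives $(n_*^{-1}\log p)^{1/2}$ for $\log p\le cn_*/\log n_*$. For independent noise, the range grows from $\log p=o(n_*^{1/3})$ to $\log p\le cn_*$.
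\end{rek}

The next theorem shows that neither the rate nor condition \eqref{cond} can be improved. Infima are over all estimators.

\begin{theorem}\label{t2}
Let $\mathcal R=\inf_{\hS}\sup_{\mathcal P_1}\E(|\hS-\bSigma_u|_\infty)$.

{\rm(i)} We always have $\mathcal R\gtrsim\min(\delta_n,1)$.

{\rm(ii)} There is a universal constant $c_*>0$ such that $\mathcal R\gtrsim1$ whenever $n_*\le c_*L_n\Lambda_\varphi(\log p)$.

Both bounds hold in the submodel with synchronous equispaced observations, $\bX\equiv\mathbf0$, and bounded strictly stationary noise with diagonal covariance matrix.
\end{theorem}

Theorems \ref{t1} and \ref{t2} immediately give the sample complexity.

\begin{corollary}\label{c1}
There are universal constants $\varepsilon_0,c,C>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$, put
\[
n(\varepsilon)=L_n\big\{\varepsilon^{-2}\log p+\Lambda_\varphi(\log p)\big\}.
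\]
Then $\mathcal R\le\varepsilon$ if $n_*\ge Cn(\varepsilon)$, and $\mathcal R>\varepsilon$ if $n_*\le cn(\varepsilon)$.
\end{corollary}

\begin{rek}
The submodel in Theorem \ref{t2} lies in the class of \cite{CHLT}, so Corollary \ref{c1} also holds for that class. For $\varphi=1$ and bounded $L_n$, the risk has order $(\log n_*)^{-1/2}$ when $\log p=cn_*/\log n_*$ with $c$ small. It has order $1$ when $\log p=Cn_*/\log n_*$ with $C$ large.
\end{rek}

\begin{rek}
For $N$ bounded, geometrically $\alpha$-mixing variables, Corollary 12 of \cite{MPR09} bounds the probability of a deviation of the sum of order $N$ by $\exp(-cN/\log N)$. Proposition \ref{p2} below shows that this order is attained for every $N$, even by stationary geometrically $\rho$-mixing sequences. So the factor $\log N$ cannot be removed from inequalities that are uniform over this class. \cite{BD} showed earlier that geometric mixing does not imply a large deviation principle.
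\end{rek}

We turn to the spectral norm.

\begin{theorem}\label{t3}
Under \eqref{cond}, and for a sufficiently large constant $\beta$,
\[
\sup_{\mathcal P_2}\E\big(\|\hS_u^{\rm thre}-\bSigma_u\|_2^2\big)\lesssim c_p^2(L_nn_*^{-1}\log p)^{1-q}.
\]
\end{theorem}

\begin{theorem}\label{t4}
For each fixed $\epsilon\in(0,1/2)$,
\[
\inf_{\hS}\sup_{\mathcal P_2}\E\big(\|\hS-\bSigma_u\|_2^2\big)\gtrsim\min\big\{c_p^2\delta_n^{2(1-q)},\ p^{1-2\epsilon}\delta_n^2,\ 1\big\}.
\]
If $n_*\le c_*L_n\Lambda_\varphi(\log p)$, the left-hand side is $\gtrsim1$.
\end{theorem}

\begin{rek}\label{r4}
The two theorems match when $c_p\delta_n^{-q}\le p^{1/2-\epsilon}$ and the bound in Theorem \ref{t3} is at most a constant. \cite{CZ} assume that $p$ is at least the sample size raised to a fixed power larger than one. If this holds for the sample size $n_*/L_n$, the middle term in Theorem \ref{t4} can be dropped. The rate is then optimal whenever it tends to zero. For $L_n=1$, this relaxes the condition $c_p\lesssim n_*^{(1-q)/2}(\log p)^{-(3-q)/2}$ of \cite{CZ} and \cite{CHLT} by a factor $\log p$.
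\end{rek}

\section{The case of an unknown mixing length}\label{s4}

The lag can be chosen from the data by the method of \cite{Lepski}. Let $\mathcal K$ be the set of powers of two in $[1,b/2]$. For a constant $\beta>0$, let $\hat K$ be the smallest $K\in\mathcal K$ such that
\[
|\hS_u(K)-\hS_u(K')|_\infty\le\beta K'/b\qquad\text{for all }K'\in\mathcal K\text{ with }K'\ge K.
\]
The estimator $\hS_u(\hat K)$ does not involve $L_n$. For this result only, we adopt the standing assumption $p\ge n_*^\kappa$ of \cite{CHLT}.

\begin{theorem}\label{t5}
Let $p\ge n_*^\kappa$ for a constant $\kappa>0$. If $\beta$ and the constant $C_*$ in \eqref{cond} are sufficiently large, then under \eqref{cond},
\[
\sup_{\mathcal P_1}\E\big\{|\hS_u(\hat K)-\bSigma_u|_\infty^2\big\}\lesssim L_nn_*^{-1}\log p.
\]
\end{theorem}

\section{Discussion}\label{s5}

Corollary \ref{c1} determines the sample complexity in the element-wise loss for all $p$, $L_n$ and $\varphi$, up to constant factors. We have not located the constant at which the transition occurs. The numerical constants, including $240$, are chosen for convenience, and we make no claim about finite-sample performance. In the spectral norm, we have not matched the upper bound for rows denser than those in Remark \ref{r4}. We also do not treat the diverging jump intensities allowed in Section 5 of \cite{CHLT}.

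The minimax risk is a worst case over grids. The upper bounds use Assumption \ref{a1} only for each pair of components along its common times. If successive common times are always at least $d$ steps apart in the merged grid, they therefore hold with $\max(1,L_n/d)$ in place of $L_n$.

\section{Proofs}\label{s6}

Below, $c$ and $C$ are positive universal constants that may change from line to line. In the upper bounds we may assume $\varphi<\infty$, because the case $\varphi=\infty$ satisfies Assumption \ref{a1} with $\varphi=2$, $C_1=2$ and $C_2=1$. We use two known facts.

\medskip\noindent
(F1) \citep{Davydov} If $\xi$ and $\xi'$ are measurable with respect to $\sigma$-fields with mixing coefficient $\alpha$, and $1/r+1/r'<1$, then $|\cov(\xi,\xi')|\le12\,\alpha^{1-1/r-1/r'}\|\xi\|_{L^r}\|\xi'\|_{L^{r'}}$.

\medskip\noindent
(F2) \citep[Theorem 5.1]{Bradley} Let $\rho(\mathcal A,\mathcal B)$ be the maximal correlation of two $\sigma$-fields. If the $\sigma$-fields $\mathcal A_k\vee\mathcal B_k$, $k\ge1$, are independent, then $\rho(\bigvee_k\mathcal A_k,\bigvee_k\mathcal B_k)=\sup_k\rho(\mathcal A_k,\mathcal B_k)$.

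\medskip\noindent
For a finite or infinite sequence, $\rho(g)$ is the supremum over $s$ of the maximal correlation between the terms with indices $\le s$ and those with indices $\ge s+g$. It dominates the $\alpha$-mixing coefficient.

\subsection{Proof of Theorem \ref{t1}}

Put $D=b/L_n$ and $\vartheta(g)=\exp\{-C_2(1-4/\nu)(g/L_n)^\varphi\}$, and define
\[
r_K=D^{-1/2}+K/b+\vartheta(K)^{1/2},\qquad \lambda_*=\exp\big[\{c_0mD/\Lambda_\varphi(m)\}^\varphi\big],
\]
where $c_0>0$ is the universal constant in Lemma \ref{l1} below. The following proposition is proved in Section \ref{pp1}.

\begin{proposition}\label{p1}
There are universal constants $\lambda_0\ge e$ and $C_0$ such that, for all $i,j\in[p]$, $1\le K\le b/2$ and $\lambda_0\le\lambda\le\lambda_*$,
\[
\P\big\{|\hat\sigma_{u,i,j}(K)-\sigma_{u,i,j}|>C_0\lambda^2r_K\big\}\lesssim\lambda^{-5\ell}.
\]
\end{proposition}

We have $\log p\lesssim\Lambda_\varphi(\log p)\asymp\Lambda_\varphi(m)$. For large $C_*$, condition \eqref{cond} therefore gives $D\ge16$ and $mD\ge n_*/(2L_n)$. It also makes $\lambda_*$ exceed any prescribed constant, in particular $\lambda_0$. The lag $K=\lceil(L_nb)^{1/2}\rceil$ is at most $b/2$, and $r_K\asymp D^{-1/2}\asymp\delta_n$.

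Let $e_{i,j}=|\hat\sigma_{u,i,j}-\sigma_{u,i,j}|$ and $\xi=e_{i,j}/(C_0r_K)$. Since $e_{i,j}\le2M$, we have $\xi^2\lesssim D$. Integrating the tail up to $\lambda_*$ gives
\[
\E\{\xi^2I(\xi>\lambda_0^2)\}\lesssim\lambda_0^{4-5\ell}+\int_{\lambda_0}^{\lambda_*}\lambda^{3-5\ell}\,{\rm d}\lambda+D\lambda_*^{-5\ell}\lesssim e^{-4\ell}(1+D\lambda_*^{-\ell}).
\]
Because $\Lambda_\varphi(m)\lesssim m^{1+1/\varphi}$, we have $\ell\log\lambda_*\gtrsim D^\varphi$, and so $D\lambda_*^{-\ell}\lesssim1$. Let $\Delta=\max_{i,j}e_{i,j}$. Summing over the $p^2$ entries, we obtain for a universal constant $C'$ that
\begin{equation}\label{key}
\E\{\Delta^2I(\Delta>C'\delta_n)\}\lesssim p^{-2}\delta_n^2.
\end{equation}
Hence $\E(\Delta^2)\lesssim\delta_n^2$. \hfill$\Box$

\subsection{Proof of Proposition \ref{p1}}\label{pp1}

Fix $(i,j)$, and index all variables by their position among $s_1,\ldots,s_{mb}$. These times form a subsequence of the merged grid, so Assumption \ref{a1} holds in this indexing. Let $\sum_k$ denote the sum over $(a-1)b<k\le ab-K$, and put
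\[
R_{i,a}=\frac1{b-K}\sum_k(\nabla X_{i,k})^2.
\]
We need two lemmas, proved in Sections \ref{pl1} and \ref{pl2}.

\begin{lemma}\label{l1}
There is a universal constant $c_0>0$ for which the following holds whenever $e\le\lambda\le\lambda_*$. For $a\in[m]$, let $E_a$ be an event determined by the noise in block $a$, with $\P(E_a)\le1/(2\lambda)$. Then the probability that at least $m/4$ of these events occur is at most $2^m\lambda^{-m/24}$.
\end{lemma}

\begin{lemma}\label{l2}
For $\lambda\ge1$, the probability that $R_{i,a}>8\lambda^2K/b$ for at least $m/8$ blocks is at most $C_3\exp(-C_4\lambda m/16)+2^m\lambda^{-m/16}$. The same holds for $R_{j,a}$.
\end{lemma}

Write $\hat\sigma^{(a)}_{i,j}(K)-\sigma_{u,i,j}={\rm I}_a+{\rm II}_a+{\rm III}_a$, where
\begin{align*}
{\rm I}_a&=\frac1{2(b-K)}\sum_k(\nabla U_{i,k}\nabla U_{j,k}-2\sigma_{u,i,j}),\qquad
{\rm II}_a=\frac1{2(b-K)}\sum_k\nabla X_{i,k}\nabla X_{j,k},\\
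{\rm III}_a&=\frac1{2(b-K)}\sum_k(\nabla X_{i,k}\nabla U_{j,k}+\nabla U_{i,k}\nabla X_{j,k}).
\end{align*}
Consider two products of noise variables, with at most four factors in total, whose indices are separated by a gap $g\ge0$. By (F1) and Assumption \ref{a2}, their covariance is $O\{\vartheta(g)\}$. Also $\sum_{g\ge0}\vartheta(g)\lesssim L_n$. Hence $\sum_k(U_{i,k}U_{j,k}-\sigma_{u,i,j})$ and its shift by $K$ have second moment $O(bL_n)$.

For the lagged products, let $k\le k'$. The variable $U_{i,k}$ is centered, and the other three indices below are at least $k+\min(k'-k,K)$. Therefore
\[
|\E(U_{i,k}U_{j,k+K}U_{i,k'}U_{j,k'+K})|\lesssim\vartheta(k'-k)+\vartheta(K).
\]
Summing over $k$ and $k'$, and doing the same with $i$ and $j$ exchanged, we get
\begin{equation}\label{m1}
\E({\rm I}_a^2)\lesssim L_n/b+\vartheta(K).
\end{equation}
For deterministic $x_k$, the covariance bound gives $\var(\sum_kx_kU_{j,k})\lesssim L_n\sum_kx_k^2$. Since the noise is independent of $\bX$,
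\begin{equation}\label{m2}
\E({\rm III}_a^2\mid\bX)\lesssim(L_n/b)(R_{i,a}+R_{j,a}),\qquad |{\rm II}_a|\le(R_{i,a}+R_{j,a})/4.
\end{equation}

Call block $a$ calm if $\max(R_{i,a},R_{j,a})\le8\lambda^2K/b$. For a calm block, \eqref{m1} and \eqref{m2} give $|{\rm II}_a|\le4\lambda^2r_K$ and $\E\{({\rm I}_a+{\rm III}_a)^2\mid\bX\}\lesssim\lambda^2r_K^2$. Let $E_a$ be the event that block $a$ is calm and $|{\rm I}_a+{\rm III}_a|>C\lambda^{3/2}r_K$. For large $C$, Chebyshev's inequality gives $\P(E_a\mid\bX)\le1/(2\lambda)$.

Apply Lemma \ref{l1} conditionally on $\bX$, and apply Lemma \ref{l2} to both components. Except with probability
\[
2^m\lambda^{-m/24}+2C_3e^{-C_4\lambda m/16}+2^{m+1}\lambda^{-m/16},
\]
fewer than $m/4$ blocks fail to be calm, and fewer than $m/4$ of the $E_a$ occur. Then more than half of the block estimates lie within $C_0\lambda^2r_K$ of $\sigma_{u,i,j}$, and so does their median. Projection onto $[-M,M]$ does not increase the error. For $\lambda\ge\lambda_0$ with $\lambda_0$ large, the displayed probability is $O(\lambda^{-m/48})$, and $m/48=5\ell$. \hfill$\Box$

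\subsection{Proof of Theorem \ref{t2}}

The main ingredient is the following construction, given in Section \ref{pp2}.

\begin{proposition}\label{p2}
Let $\varphi\in(0,1]$ and $A_0\ge1$. There is a constant $C=C(\varphi,A_0)$ with the following property. For every $N\ge1$, there is a strictly stationary $\{0,1\}$-valued sequence $(\zeta_k)_{k\in\mathbb Z}$ such that $\E(\zeta_1)\le1/2$, $\rho(g)\le\exp(-A_0g^\varphi)$ for all $g\ge1$, and
\[
\P(\zeta_1=\cdots=\zeta_N=1)\ge\begin{cases}\exp(-CN^\varphi),&\varphi<1,\\ \exp\{-CN/\log(e+N)\},&\varphi=1.\end{cases}
\]
\end{proposition}

Take $\bX\equiv\mathbf0$ and a synchronous equispaced grid, so that $n=n_*$. For $\varphi\le1$, put $A_0=\max(1,2^\varphi C_2)$. Call a strictly stationary $\mathbb R^p$-valued sequence $(\bxi_k)$ admissible if it is i.i.d., or if $\varphi\le1$ and its coefficients satisfy $\rho(g)\le\exp(-A_0g^\varphi)$. The next lemma, proved in Section \ref{pl3}, introduces the scale $L_n$.

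\begin{lemma}\label{l3}
There are an integer $N\lesssim1+n_*/L_n$ and random indices $1=J_1\le\cdots\le J_n$ with $\P(J_n\le N)\ge1/2$ such that the following holds. For every admissible $(\bxi_k)$ independent of these indices, $\bU_{t_k}=\bxi_{J_k}$ is strictly stationary, has the marginal law of $\bxi_1$, and satisfies Assumption {\rm\ref{a1}}.
\end{lemma}

On the event $\{J_n\le N\}$, the data are a function of $\bxi_1,\ldots,\bxi_N$ and independent randomness. Up to a factor $2$, it therefore suffices to bound from below the risk of randomized estimators that observe $\bxi_1,\ldots,\bxi_N$.

Let $\xi_{i,k}=\tau\varepsilon_{i,k}\zeta_{i,k}$. Here $\tau$ is a small constant, the $\varepsilon_{i,k}$ are independent random signs, and the $p$ stationary binary sequences $(\zeta_{i,k})_k$ are independent of each other and of the signs. If each of them is i.i.d.\ or as in Proposition \ref{p2}, then $(\bxi_k)$ is admissible by (F2). Its covariance matrix is diagonal, with entries $\tau^2\E(\zeta_{i,1})$.

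Consider two such binary sequences, with means $\pi_P$ and $\pi_Q$, whose first $N$ terms have laws $P$ and $Q$. Suppose that
\begin{equation}\label{chi}
\int({\rm d}Q/{\rm d}P)^2\,{\rm d}P\le p.
\end{equation}
Under $\P_0$, all components follow $P$. Under $\P_i$, component $i$ follows $Q$ and the others follow $P$. The likelihood ratio of $\bar\P=p^{-1}\sum_{i=1}^p\P_i$ to $\P_0$ is an average of $p$ independent variables with mean one and variance at most $p$. Hence $\chi^2(\bar\P,\P_0)\le1$, and the total variation distance is at most $1/2$. Each $\P_i$ changes the covariance matrix by $\tau^2|\pi_P-\pi_Q|$ in $|\cdot|_\infty$. By Le Cam's two-point argument, the minimax risk is at least $\tau^2|\pi_P-\pi_Q|/4$.

For (i), take i.i.d.\ Bernoulli sequences with means $1/2$ and $1/2+\delta$, where $2\delta=\min\{1,(N^{-1}\log p)^{1/2}\}$. The integral in \eqref{chi} is $(1+4\delta^2)^N\le p$. Thus
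\begin{equation}\label{low}
\mathcal R\gtrsim\min\{1,(N^{-1}\log p)^{1/2}\}\gtrsim\min(1,\delta_n).
\end{equation}

For (ii), suppose first that $\varphi>1$ or that $p$ is below a constant $p_0$. The hypothesis then gives $\delta_n\gtrsim1$, and (i) applies. Otherwise, take $P$ from Proposition \ref{p2}, and let $Q$ be the point mass at $\bone=(1,\ldots,1)$. Given $\eta>0$, choosing $c_*$ small and $p_0$ large ensures that $N\le\eta\Lambda_\varphi(\log p)$ and $\eta\log(e+\log p)\ge1$. Then $N^\varphi\le\eta^\varphi\log p$ if $\varphi<1$, and $N/\log(e+N)\le\eta\log p$ if $\varphi=1$. For small $\eta$ we obtain $P(\bone)\ge1/p$, which is \eqref{chi}. Since $\pi_Q-\pi_P\ge1/2$, (ii) follows. \hfill$\Box$

\subsection{Proof of Proposition \ref{p2}}\label{pp2}

It suffices to construct a finite binary vector $(\zeta_1,\ldots,\zeta_{N'})$, with $N'\ge N$ and $\sum_k\E(\zeta_k)\le1/2$, that satisfies the bound on $\rho$ and equals $\bone$ with the stated probability. Indeed, extend it by zeros and take independent copies $\zeta^{(s)}$, $s\in\mathbb Z$. The sequence $\max_s\zeta^{(s)}_{k-s}$ is strictly stationary, has mean at most $1/2$, and dominates $\zeta^{(0)}$. It satisfies the bound on $\rho$ by (F2).

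\medskip\noindent{\it Step 1. A dyadic mixture.}
Let $\varphi\in(0,1]$, $\theta\in(0,1]$ and $w_k=\theta\exp(-B2^{k\varphi})$, where $B$ is a large constant depending only on $(\varphi,A_0)$. Let $P_0$ be the Bernoulli law with mean $w_0$. Define laws on $\{0,1\}^{2^k}$ recursively by
\[
P_{k+1}=(1-w_{k+1})\,P_k\otimes P_k+w_{k+1}\,\delta_{\bone}.
\]
Then $P_k(\bone)\ge w_k$, and each coordinate has mean at most $\sum_jw_j\le\theta/4$. Let $\rho_k$ be the $\rho$-mixing coefficient of $P_k$. We claim that
\begin{equation}\label{rec}
\rho_{k+1}(g)\le\rho_k(g)+(w_{k+1}/w_k)^{1/2}.
\end{equation}

Let $f_1$ depend on the coordinates $\le s$ and $f_2$ on those $\ge s+g$. Moments without a prime refer to $P_k\otimes P_k$, and moments with a prime refer to $P_{k+1}$. With $w=w_{k+1}$ and $\Delta_i=f_i(\bone)-\E f_i$,
\begin{align*}
\cov'(f_1,f_2)&=(1-w)\cov(f_1,f_2)+w(1-w)\Delta_1\Delta_2,\\
\var'(f_i)&=(1-w)\var(f_i)+w(1-w)\Delta_i^2.
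\end{align*}
Normalize so that $\var'(f_i)=1$. By (F2), the first term of the covariance is at most $\rho_k(g)$ in absolute value. One of the two functions, say $f_1$, depends on only one half of the coordinates. It takes the value $f_1(\bone)$ with probability at least $w_k$, so $\Delta_1^2\le\var(f_1)/w_k$. Thus $w(1-w)\Delta_1^2\le w/w_k$, while $w(1-w)\Delta_2^2\le1$. This proves \eqref{rec}.

Since $\rho_k(g)=0$ for $g\ge2^k$, we obtain for large $B$ that
\begin{equation}\label{rho1}
\rho_k(g)\le\sum_{j\ge0:\,2^{j+1}>g}\exp\{-B(2^\varphi-1)2^{j\varphi}/2\}\le\tfrac12\exp(-A_0g^\varphi).
\end{equation}
For $\varphi<1$, take $N\le2^k<2N$ and $\theta=2^{-k}$. The law $P_k$ then has all the required properties. From now on, $\varphi=1$.

\medskip\noindent{\it Step 2. A cost function on sets.}
Let $h$ be the least power of two with $h\ge\max(2,N^{1/2})$. For $S,S'\subset[h]$, write $S<S'$ if every element of $S$ is smaller than every element of $S'$. If both sets are nonempty, put $\dist(S,S')=\min S'-\max S$. Let
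\[
\Phi(u,d)=\min(u,\ u/2+d).
\]
Set $\psi(\emptyset)=0$ and $\psi(\{a\})=2$. For $|S|\ge2$, define recursively
\[
\psi(S)=\max\Phi\big\{\psi(S_1)+\psi(S_2),\ \dist(S_1,S_2)\big\},
\]
where the maximum is over nonempty $S_1<S_2$ contained in $S$. The function $\psi$ is nondecreasing under inclusion, and is at least $2$ on nonempty sets. It has two further properties.

First,
\begin{equation}\label{sub}
\psi(S\cup S')\le\psi(S)+\psi(S')\qquad\text{whenever }S<S'.
\end{equation}
We use induction on $|S\cup S'|$, and may assume that both sets are nonempty. Let $S_1<S_2$ attain the maximum for $S\cup S'$. If $S_1\subset S$ and $S_2\subset S'$, then \eqref{sub} follows from $\Phi(u,d)\le u$. Otherwise $S_2$ meets $S$ or $S_1$ meets $S'$, and by symmetry we assume the former. Then $S_1\subset S$ and $\dist(S_1,S_2)=\dist(S_1,S_2\cap S)$. By induction, $\psi(S_2)\le\psi(S_2\cap S)+\psi(S')$. As $\Phi$ is nondecreasing and $1$-Lipschitz in $u$,
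\[
\psi(S\cup S')\le\Phi\big\{\psi(S_1)+\psi(S_2\cap S),\ \dist(S_1,S_2\cap S)\big\}+\psi(S')\le\psi(S)+\psi(S').
\]

Second,
\begin{equation}\label{grow}
\psi([h])\le Ch/\log h.
\end{equation}
Let $G(v)=\frac14v\log(v/2)$, a convex function. We show by induction that $\diam(S)=\max S-\min S\ge G\{\psi(S)\}$ for nonempty $S$, which implies \eqref{grow}. For singletons this is an equality. Otherwise, let $S_1<S_2$ attain the maximum, and put
\[
v=\psi(S),\qquad z=\{\psi(S_1)+\psi(S_2)\}/2,\qquad d=\dist(S_1,S_2).
\]
Then $z\ge v/2$ and $d\ge\max(1,v-z)$. If $v<4$, then $G(v)<1\le\diam(S)$. If $v\ge4$, we use convexity and the inequality $z\log(2z/v)\ge z-v/2$ to get
\[
\diam(S)\ge2G(z)+d\ge\tfrac12\{z\log(z/2)+v-z\}\ge\tfrac12\{z\log(v/4)+v/2\}\ge G(v).
\]

\medskip\noindent{\it Step 3. A random set with these costs.}
Let $B$ be the constant of Step 1 for $\varphi=1$. Put $B'=2A_0+B+7$ and
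\[
F(S)=(2h)^{-|S|}\exp\{-B'h\,\psi(S)\}.
\]
We realize $F$ as a family of inclusion probabilities by inclusion--exclusion, a device familiar from \cite{Shearer}. For disjoint $S$ and $S'$, we have $F(S\cup S')\le(2h)^{-|S'|}F(S)$. Hence
\[
\pi(S):=\sum_{S'\subset[h]\setminus S}(-1)^{|S'|}F(S\cup S')\ge F(S)\Big\{2-\Big(1+\frac1{2h}\Big)^h\Big\}\ge\frac{F(S)}3.
\]
By M\"obius inversion and $F(\emptyset)=1$, $\pi$ is the law of a random set $\mathcal S\subset[h]$ with $\P(\mathcal S\supset S)=F(S)$.

Let $S<S'$. By \eqref{sub},
\begin{equation}\label{F1}
F(S)F(S')\le F(S\cup S').
\end{equation}
If this inequality is strict, both sets are nonempty and $\psi(S\cup S')<\psi(S)+\psi(S')$. The definition of $\psi$ then gives $\psi(S\cup S')\ge\{\psi(S)+\psi(S')\}/2+\dist(S,S')$, so that
\begin{equation}\label{F2}
F(S\cup S')\le e^{-B'h\,\dist(S,S')}\{F(S)F(S')\}^{1/2}.
\end{equation}
Whether or not \eqref{F1} is strict, $\psi(S\cup S')\ge\{\psi(S)+\psi(S')\}/2+1$ unless both sets are empty. This holds because $\psi\ge2$ on nonempty sets. Thus, unless both sets are empty,
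\begin{equation}\label{F3}
F(S\cup S')\le e^{-B'h}\{F(S)F(S')\}^{1/2}.
\end{equation}

\medskip\noindent{\it Step 4. The vector and its mixing coefficients.}
Divide $[h^2]$ into $h$ consecutive cells of length $h$. Let $\eta\in\{0,1\}^{h^2}$ be independent of $\mathcal S$ and independent across cells. On each cell, give it the law of Step 1 with $\varphi=1$, $2^k=h$ and $\theta=h^{-2}$. It equals $\bone$ on a given cell with probability at least $e^{-(B+2)h}$. For an index $k$ in cell $a$, put
\[
\zeta_k=\max\{\eta_k,\ I(a\in\mathcal S)\}.
\]
Then $\sum_k\E(\zeta_k)\le1/4+h^2F(\{1\})\le1/2$. By \eqref{grow},
\[
\P(\zeta=\bone)\ge F([h])\ge\exp(-Ch^2/\log h)\ge\exp\{-CN/\log(e+N)\}.
\]

It remains to bound $\rho(g)$. Let $f_1$ be a function of $(\zeta_k)_{k\le s}$ and $f_2$ a function of $(\zeta_k)_{k\ge s+g}$, both with mean zero and variance one. Let $a\le a'$ be the cells of $s$ and $s+g$, and put $u=\max(1,a'-a)$. Then $g\le2hu$. With $\bar f_i=\E(f_i\mid\mathcal S)$, \eqref{rho1}, (F2) and the Cauchy--Schwarz inequality give
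\begin{equation}\label{split}
|\cov(f_1,f_2)|\le\E|\cov(f_1,f_2\mid\mathcal S)|+|\cov(\bar f_1,\bar f_2)|\le\tfrac12e^{-A_0g}+|\cov(\bar f_1,\bar f_2)|.
\end{equation}

The function $\bar f_1$ depends only on $\mathcal S\cap[a]$. Let $\bar f_1(R)$ be its value at $R\subset[a]$. If $a\notin R$, this is the mean of $f_1$ given $\{\mathcal S\cap[a]=R\}$. If $a\in R$, it equals the mean of $f_1$ given
\[
\{\mathcal S\cap[a]=R\setminus\{a\},\ \ \eta=\bone\text{ on cell }a\},
\]
because both conditionings give the same law to $(\zeta_k)_{k\le s}$. In either case the conditioning event has probability at least $e^{-(B+2)h}F(R\setminus\{a\})/3$. Since $\E(f_1^2)=1$,
\[
|\bar f_1(R)|\le\{3e^{(B+2)h}/F(R\setminus\{a\})\}^{1/2}.
\]
Expand $\bar f_1=\sum_{S\subset[a]}\hat f_1(S)I(\mathcal S\supset S)$, where $\hat f_1(S)=\sum_{R\subset S}(-1)^{|S\setminus R|}\bar f_1(R)$. As $F$ is nonincreasing,
\[
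|\hat f_1(S)|\le2^h\{3e^{(B+2)h}/F(S\setminus\{a\})\}^{1/2}.
\]
In the same way, $\bar f_2$ has an expansion over $S'\subset\{a',\ldots,h\}$, with the same bound in terms of $F(S'\setminus\{a'\})$. We have
\[
\cov(\bar f_1,\bar f_2)=\sum_{S,S'}\hat f_1(S)\hat f_2(S')\{F(S\cup S')-F(S)F(S')\}.
\]

We claim that every pair in this sum satisfies
\begin{equation}\label{claim}
0\le F(S\cup S')-F(S)F(S')\le e^{-B'hu}\{F(S\setminus\{a\})F(S'\setminus\{a'\})\}^{1/2}.
\end{equation}
If $S$ and $S'$ are disjoint, then $S<S'$. Either the difference vanishes, or \eqref{F2} applies with $\dist(S,S')\ge u$. If they are not disjoint, then $a=a'\in S\cap S'$ and $u=1$. Applying \eqref{F1} and \eqref{F3} to $S\setminus\{a\}<S'$ gives
\[
F(S)F(S')\le F(S\setminus\{a\})F(S')\le F(S\cup S')\le e^{-B'h}\{F(S\setminus\{a\})F(S')\}^{1/2}.
\]
In both cases \eqref{claim} follows from the monotonicity of $F$.

There are at most $4^h$ pairs, and $3\cdot16^h\le e^{5h}/2$. Therefore
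\[
|\cov(\bar f_1,\bar f_2)|\le3\cdot16^h\,e^{(B+2)h-B'hu}\le\tfrac12e^{-2A_0hu}\le\tfrac12e^{-A_0g}.
\]
Together with \eqref{split}, this gives $\rho(g)\le e^{-A_0g}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t3}}

Let $t=\beta\delta_n$ with $\beta\ge2C'$, where $C'$ and $\Delta$ are as in \eqref{key}. Suppose that $\Delta\le t/2$. An entry with $|\sigma_{u,i,j}|<t/2$ is estimated by zero, and every other entry has error at most $3t/2$. In both cases the error is at most $3|\sigma_{u,i,j}|^qt^{1-q}$. The spectral norm of a symmetric matrix is at most its largest absolute row sum, so $\|\hS_u^{\rm thre}-\bSigma_u\|_2\le3c_pt^{1-q}$.

If $\Delta>t/2$, the same norm is at most $p(\Delta+t)\le3p\Delta$. By \eqref{key}, the risk is $O\{c_p^2\delta_n^{2(1-q)}+\delta_n^2\}$. The first term dominates because $c_p\ge2$ and $\delta_n\lesssim1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t4}}

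The matrices in the proof of Theorem \ref{t2} belong to $\mathcal H(q,c_p,M)$ for small $\tau$, and $\|\cdot\|_2\ge|\cdot|_\infty$. This proves the last assertion, and shows that \eqref{low} also holds in the spectral norm over $\mathcal P_2$.

For the first assertion we follow the row-by-row testing scheme of \cite{CZ}, with a prior whose conditional laws are easy to bound. By Lemma \ref{l3}, we may assume that $N$ i.i.d.\ centered Gaussian vectors are observed. Put
\[
\delta=\Big(\frac{\epsilon\log p}{2N}\Big)^{1/2},\qquad k=\Big\lfloor\min\Big\{\frac{c_p\delta^{-q}}4,\ \frac1{8\delta},\ \frac{p^{1/2-\epsilon}}2\Big\}\Big\rfloor .
\]
Since $\delta\gtrsim\min(\delta_n,1)$, it suffices to bound the risk below by a constant times $\min\{c_p\delta^{1-q},1,p^{1/2-\epsilon}\delta\}^2$. If $k=0$, this minimum is $O\{\min(\delta,1)\}$ and \eqref{low} applies. So let $k\ge1$. We show that the risk is $\gtrsim(k\delta)^2$.

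Let $v=\lfloor p/(2k)\rfloor\ge p/(4k)$ and $r=kv$. Call $r$ of the coordinates rows and another $r$ of them columns. Split the columns into $k$ groups of size $v$, and give each column $2k$ slots. Independently for each group $s$, map the $r$ rows into its $2r$ slots by a uniformly random injection. Let $\pi_s(a)$ be the column assigned to row $a$. Let $\gamma_1,\ldots,\gamma_r$ be independent fair bits.

Let $\mathbf H$ be the symmetric matrix with $H_{a,\pi_s(a)}=H_{\pi_s(a),a}=\gamma_a$ and zeros elsewhere. Put $\bSigma_u=\tau^2(\mathbf I+\delta\mathbf H)$. Each row of $\mathbf H$ has at most $2k$ nonzero entries, so $\|\delta\mathbf H\|_\infty\le1/4$. Also $1+2k\delta^q\le c_p$. For a small constant $\tau$, the model therefore lies in $\mathcal P_2$.

Let $\mathbf z$ be the indicator vector of the columns. For each row $a$, $(\bSigma_u\mathbf z)_a=\tau^2k\delta\gamma_a$. Hence
\[
\|\hS-\bSigma_u\|_2^2\ge\frac1r\sum_{a=1}^r\{(\hS\mathbf z)_a-\tau^2k\delta\gamma_a\}^2.
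\]
Fix $a$, and condition on the bits and slots of all other rows. Let $f_0$ and $f_1$ be the conditional densities of the data given $\gamma_a=0$ and $\gamma_a=1$. The $a$th summand has conditional Bayes risk at least $(\tau^2k\delta)^2\int\min(f_0,f_1)/4$. Moreover $\int\min(f_0,f_1)\ge(2\int f_1^2/f_0)^{-1}$. It remains to bound $\int f_1^2/f_0$, and for this we may take $\tau=1$.

Under the conditioning, $\pi_1(a),\ldots,\pi_k(a)$ are independent. Each takes any given value with probability at most $2k/r=2/v$. Let $\bGamma$ be the covariance matrix of the coordinates other than $a$. It is fixed by the conditioning, and $\|\bGamma^{-1}\|_\infty\le2$. Let $\mathbf y$ be the indicator vector of $\{\pi_s(a):s\in[k]\}$, and let $\mathbf y'$ be an independent copy.

For centered Gaussian densities $\phi_i$ whose covariance matrices $\bSigma_i$ have eigenvalues in $[3/4,5/4]$, direct integration gives
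\[
\int\phi_1\phi_2/\phi_0=\det\{\mathbf I-\bSigma_0^{-1}(\bSigma_1-\bSigma_0)\bSigma_0^{-1}(\bSigma_2-\bSigma_0)\}^{-1/2}.
\]
In our case the determinant equals $(1-\delta^2\mathbf y^\top\bGamma^{-1}\mathbf y')^2$. Thus
\[
\int f_1^2/f_0=\E\{(1-\delta^2\mathbf y^\top\bGamma^{-1}\mathbf y')^{-N}\}.
\]
The vector $\mathbf w=\bGamma^{-1}\mathbf y$ satisfies $\max_j|w_j|\le2$ and $\sum_j|w_j|\le2k$. In particular $\delta^2|\mathbf w^\top\mathbf y'|\le1/2$. We use $(1-x)^{-1}\le e^{2|x|}$ for $|x|\le1/2$, and $e^{tx}-1\le xe^{2t}/2$ for $t\ge0$ and $0\le x\le2$. Given $\mathbf y$, the last expectation is then at most
\[
\prod_{s=1}^k\Big\{1+\frac2v\sum_{j\in\text{group }s}\big(e^{2N\delta^2|w_j|}-1\big)\Big\}\le\exp\Big(\frac{2k}ve^{4N\delta^2}\Big)\le\exp(8k^2p^{2\epsilon-1})\le e^2.
\]
This completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{t5}}

Let $K_0$ be the least power of two with $K_0\ge(L_nb)^{1/2}$. Since $D\ge16$, we have $K_0\in\mathcal K$. For $K\ge K_0$, we have $r_K\lesssim K/b$. Apply Proposition \ref{p1} with a constant $\lambda\ge\lambda_0$ such that $5\log\lambda\ge2+2/\kappa$; this is allowed for large $C_*$. Then $\lambda^{-5\ell}\le p^{-2}n_*^{-2}$. For large $\beta$, a union bound shows that, with probability $1-O(n_*^{-1})$,
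\[
|\hS_u(K)-\bSigma_u|_\infty\le\beta K/(2b)\qquad\text{for all }K\in\mathcal K\text{ with }K\ge K_0.
\]
On this event, $K_0$ satisfies the condition defining $\hat K$. Hence $\hat K\le K_0$, and
\[
|\hS_u(\hat K)-\bSigma_u|_\infty\le|\hS_u(\hat K)-\hS_u(K_0)|_\infty+|\hS_u(K_0)-\bSigma_u|_\infty\le3\beta K_0/(2b)\lesssim\delta_n.
\]
Off this event the error is at most $2M$, and $n_*^{-1}\lesssim\delta_n^2$. \hfill$\Box$

\subsection{Proof of Lemma \ref{l1}}\label{pl1}

The argument is a version for events of the Cantor set recursion of \cite{MPR09}. Let $u(k)$ be the largest probability of an intersection of $k$ distinct events $E_a$. Given $2k+g$ of them, discard the middle $g$. The two remaining groups are separated by at least $gb$ observations. Therefore
\[
u(2k+g)\le u(k)^2+C_1\exp\{-C_2(gD)^\varphi\}.
\]
Put $w=\log\lambda\ge1$ and $C''=\{2+\log(4C_1)\}/C_2$. Define
\[
g_j=\lceil D^{-1}(C''2^jw)^{1/\varphi}\rceil,\qquad k_0=1,\qquad k_{j+1}=2k_j+g_j.
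\]
Then $C_1\exp\{-C_2(g_jD)^\varphi\}\le\frac14\lambda^{-2^{j+1}}$. By induction, $u(k_j)\le\frac12\lambda^{-2^j}$ as long as $k_j\le m$.

Choose $j_*$ with $m/24<2^{j_*}\le m/12$. Then
\[
\frac{k_{j_*}}{2^{j_*}}=1+\sum_{j<j_*}\frac{g_j}{2^{j+1}}\le2+\frac{(C''w)^{1/\varphi}}D\sum_{j<j_*}2^{j(1/\varphi-1)}\le2+\frac{Cw^{1/\varphi}\Lambda_\varphi(m)}{mD}.
\]
For $c_0=1/C$, the condition $\lambda\le\lambda_*$ makes the right-hand side at most $3$, so $k_{j_*}\le m/4$. If at least $m/4$ events occur, then all the events in some set of size $k_{j_*}$ occur. There are at most $2^m$ such sets, and $u(k_{j_*})\le\lambda^{-m/24}$. \hfill$\Box$

\subsection{Proof of Lemma \ref{l2}}\label{pl2}

We drop the index $i$. Let $\mathcal I_a=(s_{(a-1)b+1},s_{ab}]$, and let $V^{(a)}$ be the total variation of $A$ on $\mathcal I_a$ plus the increment of $\langle W\rangle$ there. The intervals are disjoint, so $\sum_aV^{(a)}\le V$. Except with probability $C_3\exp(-C_4\lambda m/16)$, fewer than $m/16$ blocks have $V^{(a)}>\lambda$.

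Each time point lies in at most $K$ of the intervals $(s_k,s_{k+K}]$. Hence, if $V^{(a)}\le\lambda$,
\[
\sum_k(\nabla A_k)^2\le\lambda\sum_k|\nabla A_k|\le K\lambda^2.
\]
For the martingale part, let $W^{(a)}$ be the integral with respect to $W$ of the predictable process
\[
I\big(t\in\mathcal I_a,\ \langle W\rangle_t-\langle W\rangle_{s_{(a-1)b+1}}\le\lambda\big).
\]
It is a square-integrable martingale with predictable variation at most $\lambda$. On $\{V^{(a)}\le\lambda\}$, it has the same increments as $W$ on $\mathcal I_a$. Given the past at the start of $\mathcal I_a$, the sum $\sum_k(\nabla W^{(a)}_k)^2$ has mean at most $K\lambda$. It therefore exceeds $K\lambda^2$ with conditional probability at most $1/\lambda$, and this event is determined by the end of $\mathcal I_a$. By successive conditioning, the probability that it occurs for at least $m/16$ blocks is at most $2^m\lambda^{-m/16}$.

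Outside these two exceptional events, all but fewer than $m/8$ blocks satisfy $R_a\le2(K\lambda^2+K\lambda^2)/(b-K)\le8\lambda^2K/b$. \hfill$\Box$

\subsection{Proof of Lemma \ref{l3}}\label{pl3}

Let $d=\max(1,\lfloor c_1L_n\rfloor)$ for a small constant $c_1\le1$, so that $c_1L_n/2\le d\le L_n$. We use the sliding-window rule of \cite{SWA}. Take i.i.d.\ uniform variables $(\omega_k)_{k\in\mathbb Z}$. Put $\chi_k=1$ if the largest of $\omega_{k-d},\ldots,\omega_k$ is $\omega_{k-d}$ or $\omega_k$, and $\chi_k=0$ otherwise. Then $\E(\chi_k)=2/(d+1)$.

Among $\chi_{k+1},\ldots,\chi_{k+d}$, at least one equals $1$. To see this, let $\omega_t$ be the largest of $\omega_{k+1-d},\ldots,\omega_{k+d}$. If $t>k$ then $\chi_t=1$, and otherwise $\chi_{t+d}=1$.

Set $J_k=1+\chi_2+\cdots+\chi_k$ and $N=1+\lfloor4n/d\rfloor$. Markov's inequality gives $\P(J_n\le N)\ge1/2$. As $(\bxi_k)$ is stationary, the conditional law of $(\bxi_{J_k},\ldots,\bxi_{J_{k+l}})$ given $\omega$ is a fixed function of $(\chi_{k+1},\ldots,\chi_{k+l})$. Hence $\bU_{t_k}=\bxi_{J_k}$ is strictly stationary, with the marginal law of $\bxi_1$.

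Let $g\ge d$. Let $E$ depend on the noise up to index $s$, and $E'$ on the noise from index $s+g$ on. Then $\P(E\mid\omega)$ depends only on $(\omega_k)_{k\le s}$, and $\P(E'\mid\omega)$ depends only on $(\omega_k)_{k>s}$. These two variables are therefore independent. Since $J_{s+g}-J_s\ge\lfloor g/d\rfloor\ge g/(2L_n)$, we obtain
\[
\alpha_n(g)\le\rho(\lfloor g/d\rfloor),
\]
where $\rho$ refers to $(\bxi_k)$. The right-hand side is zero in the i.i.d.\ case, and at most $\exp\{-C_2(g/L_n)^\varphi\}$ otherwise. Finally, if $1\le g<d$, then $g\le c_1L_n$. For small $c_1$, the trivial bound $\alpha_n(g)\le1/4$ then gives Assumption \ref{a1}. \hfill$\Box$

\end{document}
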